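\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,enumerate,amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kc}{\kappa_{\mathrm c}}
\newcommand{\kpc}{\kappa_{\mathrm{pc}}}

\title{On the sharp threshold for oscillator death in the Winfree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ryoo proved that almost every solution of the sinusoidal Winfree model converges once the coupling strength exceeds twice the largest magnitude of the intrinsic frequencies. We determine the optimal threshold for typical initial data. For every frequency vector, it is the critical coupling strength $\kc$ at which an equilibrium first appears: outside a set of initial data of measure at most $C_\varepsilon e^{-c_\varepsilon N}$, the solution converges for all couplings $\kappa\ge(1+\varepsilon)\kc$ simultaneously. This proves the large-$N$ form of Ryoo's conjecture on the pathwise critical coupling strength and confirms the death boundary of Ariaratnam and Strogatz (2001). The main step shows that the incoherent solution of the mean-field equation converges to the stable death state, whatever the compactly supported frequency distribution. It rests on a Riccati comparison principle and a Lyapunov functional. We also show that the exceptional set can have measure $e^{-CN}$, even at a coupling strength above $\frac{4}{3\sqrt3}$ times the largest frequency.
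\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Oscillators that interact through a common field may lock to a common rhythm, but if the interaction is strong they may also stop altogether. The latter outcome is called \emph{oscillator death}. This paper asks how strong the interaction must be for it to occur in the model of Winfree \cite{Win}.

The sinusoidal \emph{Winfree model} for the phases $\theta_1,\dots,\theta_N\in\mathbb R$ is
\begin{equation}\label{W}
\dot\theta_i=\omega_i-\kappa R\sin\theta_i,\qquad R\coloneqq\frac1N\sum_{j=1}^N(1+\cos\theta_j),\qquad \theta_i(0)=\theta_i^0,
\end{equation}
with \emph{intrinsic frequencies} $\omega_i\in\mathbb R$ and \emph{coupling strength} $\kappa>0$. We write $\Omega=(\omega_i)$, $\Theta=(\theta_i)$ and $\|\Omega\|_\infty=\max_i|\omega_i|$, and we assume $\Omega\ne0$ throughout. The normalized Lebesgue measure on $[-\pi,\pi]^N$ is denoted by $m$, and $a^+=\max\{a,0\}$. System \eqref{W} is an analytic gradient flow on $\mathbb R^N$, so by the {\L}ojasiewicz theorem every bounded solution converges to an equilibrium; see \cite{Ryo}.

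\begin{definition}[\cite{Ryo}]
The \emph{critical coupling strength} $\kc(\Omega)$ is the infimum of those $\kappa_*$ such that \eqref{W} has an equilibrium for every $\kappa>\kappa_*$. The \emph{pathwise critical coupling strength} $\kpc(\Theta^0,\Omega)$ is the infimum of those $\kappa_*$ such that the solution starting from $\Theta^0$ converges for every $\kappa>\kappa_*$.
\end{definition}

For a probability measure $\mu$ on $[0,L]$ and $U\ge L$, put
\[
g_\mu(U)\coloneqq\int\Big(1+\sqrt{1-\omega^2/U^2}\Big)\,d\mu(\omega).
\]
This is a nondecreasing concave function of $U$. Let $g_\Omega$ correspond to the empirical measure of the $|\omega_i|$. It is shown in \cite{Ryo} that
\begin{equation}\label{kc}
\kc(\Omega)=\min_{U\ge\|\Omega\|_\infty}\frac{U}{g_\Omega(U)},\qquad \frac12\|\Omega\|_\infty\le\kc(\Omega)\le\frac4{3\sqrt3}\|\Omega\|_\infty .
\end{equation}
For $\kappa>\kc(\Omega)$, let $U_+$ be the largest root of $\kappa g_\Omega(U)=U$. Then $\theta_i^\infty=\arcsin(\omega_i/U_+)$ defines an equilibrium $\Theta^\infty$. For large $\kappa$ it is the stable equilibrium found by Ha, Park and Ryoo \cite{HPR}. Our starting point is the following theorem.

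\begin{theorem}[Ryoo \cite{Ryo}]\label{thm:ryoo}
If $\kappa>2\|\Omega\|_\infty$, then for almost every $\Theta^0$ the solution to \eqref{W} converges exponentially to $\Theta^\infty$ modulo $2\pi$.
\end{theorem}

By \eqref{kc}, this threshold is between $2.59$ and $4$ times $\kc(\Omega)$. Moreover, the null set depends on $\kappa$, so the theorem does not bound $\kpc$. Ryoo conjectured that in fact $\kpc(\Theta^0,\Omega)=\kc(\Omega)$ for almost every $\Theta^0$. Our main result reaches the conjectured threshold for every $\Omega$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $c,C>0$, depending only on $\varepsilon$, with the following property. For every $N$ and $\Omega$ there is a set $\mathcal G\subset[-\pi,\pi]^N$ with $m(\mathcal G)\ge1-Ce^{-cN}$ such that:
\begin{enumerate}[(a)]
\item for every $\Theta^0\in\mathcal G$ and every $\kappa\ge(1+\varepsilon)\kc(\Omega)$, the solution to \eqref{W} converges to an equilibrium;
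\item for every such $\kappa$ and almost every $\Theta^0\in\mathcal G$, the limit is $\Theta^\infty$ modulo $2\pi$ and the convergence is exponential.
\end{enumerate}
\end{theorem}

The threshold is optimal, since no solution converges when $\kappa<\kc(\Omega)$. The Borel--Cantelli lemma now gives the conjecture in the limit of large $N$.

\begin{corollary}\label{cor}
Let $\Omega_N\in\mathbb R^N\setminus\{0\}$ be arbitrary and let $\Theta_N^0$ be uniformly distributed on $[-\pi,\pi]^N$. Then almost surely
\[
\lim_{N\to\infty}\frac{\kpc(\Theta_N^0,\Omega_N)}{\kc(\Omega_N)}=1 .
\]
\end{corollary}

Ariaratnam and Strogatz \cite{AS} took frequencies evenly spread over $[1-\gamma,1+\gamma]$. They located the boundary of the death region by asking when a stationary state exists, and saw in simulations that solutions do die beyond it. Corollary \ref{cor} proves that this is the true boundary for random initial phases.

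The exceptional set in Theorem \ref{thm:main} is exponentially small, whereas that in Theorem \ref{thm:ryoo} is null. This loss cannot be avoided.

\begin{theorem}\label{thm:cycle}
There are $\omega\in(0,1)$ and $C>0$ such that the following holds for every $N=26n$. Let $25n$ of the frequencies equal $1$, let the other $n$ equal $\omega$, and let $\kappa=0.78$. Then the initial data with unbounded solutions have measure at least $e^{-CN}$.
\end{theorem}

Since $0.78>1.01\cdot\frac4{3\sqrt3}$, the exponential order in Theorem \ref{thm:main} is optimal for $\varepsilon\le0.01$. The conjecture also fails when read literally at fixed $N$, and Theorem \ref{thm:ryoo} fails with $\frac4{3\sqrt3}$ in place of $2$.

\medskip
\noindent{\bf Roadmap.}
Section \ref{sec:gallery} states the mean-field theorem behind Theorem \ref{thm:main} and reduces it to two propositions. Section \ref{sec:history} discusses earlier work. Section \ref{sec:finite} deduces Theorem \ref{thm:main}. The two propositions are proved in Sections \ref{sec:lyap} and \ref{sec:layer}, and Theorem \ref{thm:cycle} in Section \ref{sec:cycle}. The appendices contain three elementary inequalities and a table of constants.

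\section{Gallery of mean-field results}\label{sec:gallery}

\subsection{Incoherent data converge to the death state}
Given a probability measure $\mu$ on $[0,L]$, consider
\begin{equation}\label{OA}
\dot z_\omega=\mathrm i\omega z_\omega+\frac u2(1-z_\omega^2),\qquad u=\kappa\int(1+\operatorname{Re}z_\omega)\,d\mu(\omega),\qquad z_\omega(0)=0 .
\end{equation}
The solution is global, with $|z_\omega|<1$. Once $u$ is known, $z_\omega$ is defined for every $\omega\ge0$. If $\dot\theta=\omega-u(t)\sin\theta$, then $e^{\mathrm i\theta}$ solves the Riccati equation in \eqref{OA}, whose flow maps are M\"obius automorphisms of the unit disc. By the mean value property,
\begin{equation}\label{mean}
z_\omega(t)=\mathbb E\,e^{\mathrm i\theta(t)}\qquad\text{when $\theta(0)$ is uniform on $[-\pi,\pi]$.}
\end{equation}

\begin{theorem}\label{thm:mf}
Suppose that $\kappa g_\mu(U)=U$ has a root greater than $L$, and let $U_+$ be the largest root. Then $z_\omega(t)\to e^{\mathrm i\arcsin(\omega/U_+)}$ as $t\to\infty$ for every $\omega\in[0,L]$.
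\end{theorem}

\subsection{A Riccati inequality}\label{sub:norm}
Rescale time so that $U_+=1$, and consider all $\omega\in[0,1]$. We index them by $w=\sqrt{1-\omega^2}$, write $x_w=\operatorname{Re}z_\omega$, and denote $\mu$-averages by a bar. Then
\[
\kappa=\frac1{1+\bar w},\qquad u=\frac{1+\bar x}{1+\bar w},
\]
and the death state is $x_w=w$. We change time by $d\tau=u\,dt$ and let a prime denote $d/d\tau$. The estimates below keep $u$ bounded away from $0$, so $\tau$ ranges over $[0,\infty)$. We have $z'=\mathrm i\omega z/u+\frac12(1-z^2)$. Taking real parts and completing the square in $\operatorname{Im}z$ gives
\begin{equation}\label{ric}
x_w'\ge\frac12(w^2-x_w^2)-\omega^2f,\qquad f\coloneqq\frac12\big(u^{-2}-1\big).
\end{equation}
This closed inequality is order preserving, and it is an equality at the death state. It is too wasteful near $z=0$, so we treat the interval $0\le\tau\le3$ separately. Put
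\[
\mathcal H(s)\coloneqq0.87-2\log\frac{3.105+1.13s}{2+2s},\qquad 0\le s\le1 .
\]
This function is increasing and concave.

\begin{proposition}[Criterion for death]\label{prop:trap}
Let $h\ge0.5$, and suppose that $x_w(3)\ge0.905-h\omega^2$ for all $w\in[0,1]$. Assume either that $\bar w\le0.555$ and $h\le0.505$, or that $h<\mathcal H(\bar w)$. Then $x_w(\tau)>0$ for $\tau\ge3$, and $\liminf_{\tau\to\infty}x_w(\tau)\ge w$ for all $w$.
\end{proposition}

\begin{proposition}[The initial layer]\label{prop:layer}
For every $\mu$, the hypotheses of Proposition \ref{prop:trap} hold with some $h$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
Let $\omega\le L<1$. The propositions give $\liminf x_w\ge w>0$, and hence $u^*\coloneqq\limsup u\ge1$. Since $\frac d{dt}\operatorname{Im}z_\omega=x_w(\omega-u\operatorname{Im}z_\omega)$, we have $\liminf\operatorname{Im}z_\omega\ge\omega/u^*$. As $|z_\omega|<1$, Fatou's lemma yields $u^*\le\kappa g_\mu(u^*)$. But $\kappa g_\mu(U)<U$ for $U>1$, so $u^*=1$. The two lower bounds and $|z_\omega|<1$ now force $z_\omega\to w+\mathrm i\omega$.
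\end{proof}

\section{Previous work and further questions}\label{sec:history}

Ha, Park and Ryoo \cite{HPR} proved convergence when all initial phases lie in an arc $[-\alpha,\alpha]$ and $\kappa(1+\cos\alpha)\sin\alpha>\|\Omega\|_\infty$. Ryoo \cite{Ryo} removed the restriction on the data by combining a bootstrapping argument for $R$ with a volume argument. For large $N$, his results give $\kpc\le(2+\varepsilon)\|\Omega\|_\infty$ outside an exponentially small set. Later papers treat general interaction functions \cite{Ryo2}, inertia \cite{MRT} and manifolds \cite{HLR}, under conditions of large coupling. Our Lemma \ref{lem:boot} is a variant of Ryoo's bootstrapping argument, and the identification of the limit in Theorem \ref{thm:main}(b) follows his.

Equation \eqref{OA} is the Ott--Antonsen equation \cite{OA}, and the M\"obius structure behind it goes back to \cite{WS,MMS}. Paz\'o and Montbri\'o \cite{PM} applied it to the Winfree model with Lorentzian frequencies, for which it becomes a planar system. No such reduction is available for general $\mu$. Stationary death states of the kinetic model are studied in \cite{AS,HKYZ}. For the Kuramoto model at large coupling, Morales and Poyato \cite{MP} passed from a kinetic convergence theorem to random initial data. We make that passage with the classical coupling to independent particles \cite{Szn}. The mechanism behind Theorem \ref{thm:cycle} is the homoclinic bifurcation of Andronov and Leontovich; see \cite[Chapter 6]{Kuz}.

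Two questions remain open. The first arises because $c$ and $C$ are obtained by compactness.

\begin{question}
What is the rate of convergence in Corollary \ref{cor}?
\end{question}

\begin{question}
What is the smallest constant that can replace $2$ in Theorem \ref{thm:ryoo}, if one insists on a null exceptional set? By Theorem \ref{thm:cycle} it is at least $0.78$.
\end{question}

\section{From the mean-field equation to finitely many oscillators}\label{sec:finite}

In this section we deduce Theorem \ref{thm:main} from Theorem \ref{thm:mf}. For $|\omega|<U$ put
\[
w_U(\omega)=\sqrt{1-\omega^2/U^2},\qquad G_U(\omega,\theta)=(1+w_U(\omega))\min\Big\{1,\frac{(\cos\theta)^+}{w_U(\omega)}\Big\}.
\]
Then $(\cos\theta)^+\le G_U\le1+\cos\theta$.

\begin{lemma}\label{lem:boot}
If $U>\|\Omega\|_\infty$ and $\frac\kappa N\sum_iG_U(\omega_i,\theta_i(t_0))>U$ for some $t_0$, then $\Theta(t)$ converges.
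\end{lemma}
\begin{proof}
As long as $\kappa R\ge U$, we have $\frac d{dt}\cos\theta_i\ge|\sin\theta_i|(U|\sin\theta_i|-|\omega_i|)\ge0$ whenever $|\cos\theta_i|\le w_U(\omega_i)$. So each $G_U(\omega_i,\theta_i)$ is nondecreasing. Since $G_U\le1+\cos\theta$, continuity gives $\kappa R>U$ for all $t\ge t_0$. After $t_0$, no phase can cross $\frac\pi2+2\pi\mathbb Z$ upwards or $-\frac\pi2+2\pi\mathbb Z$ downwards. The solution is therefore bounded, and so it converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\varepsilon\le1$, $\|\Omega\|_\infty=1$ and, after reflecting some phases, $\omega_i\ge0$. All constants below depend only on $\varepsilon$. By Hoeffding's inequality, $\frac1N\sum_i(\cos\theta_i^0)^+>\frac14$ outside an exponentially small set. Lemma \ref{lem:boot} with $U=2$ then covers every $\kappa\ge8$.

Let $\mathcal K$ be the set of triples $(\mu,\kappa,U)$, with $\mu$ a probability measure on $[0,1]$, such that
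\[
0\le\kappa\le8,\qquad 1+\tfrac\varepsilon2\le U\le3,\qquad \kappa g_\mu(U)\ge U+\tfrac\varepsilon2 .
\]
It is compact when measures carry the weak topology. For such a triple, let $u$ be given by \eqref{OA}, let $\vartheta_\omega$ solve $\dot\vartheta=\omega-u\sin\vartheta$ from a uniform initial phase, and put
\[
\Gamma(t)=\kappa\int\mathbb E\,G_U(\omega,\vartheta_\omega(t))\,d\mu(\omega).
\]
Here $U_+>U$. By Theorem \ref{thm:mf} and \eqref{mean}, $\cos\vartheta_\omega(t)\to w_{U_+}(\omega)\ge w_U(\omega)$ in probability. Hence $\Gamma(t)\to\kappa g_\mu(U)\ge U+\frac\varepsilon2$. For fixed $t$, Gr\"onwall's inequality shows that $\Gamma(t)$ is continuous on $\mathcal K$. By compactness there is $T$ such that every triple in $\mathcal K$ has $\Gamma(t)>U+\frac\varepsilon4$ for some $t\le T$.

Now let $\mu$ be the empirical measure of $\Omega$. Let $U_*\in[1,2]$ attain the minimum in \eqref{kc}, and put $U=(1+\frac\varepsilon2)U_*$. Then $(\mu,\kappa,U)\in\mathcal K$ for all $\kappa\in[(1+\varepsilon)\kc,8]$. Fix such a $\kappa$ and a corresponding time $t\le T$. Let $\vartheta_i$ solve $\dot\vartheta_i=\omega_i-u\sin\vartheta_i$ with $\vartheta_i(0)=\theta_i^0$. These processes are independent under $m$, and by \eqref{mean} and Gr\"onwall's inequality,
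\[
\max_i|\theta_i(t)-\vartheta_i(t)|\le C\sup_{s\le T}|\zeta(s)|,\qquad \zeta\coloneqq\frac1N\sum_i(\cos\vartheta_i-\mathbb E\cos\vartheta_i).
\]
Both $\zeta$ and $G_U(\omega_i,\cdot)$ are $C$-Lipschitz. Apply Hoeffding's inequality to $\zeta$ on a fine grid of times, and to $\frac1N\sum_iG_U(\omega_i,\vartheta_i(t))$. Outside a set of measure $Ce^{-cN}$ we obtain
\[
\frac\kappa N\sum_iG_U(\omega_i,\theta_i(t))>U+\frac\varepsilon8 .
\]
For fixed $t\le T$, the left side is a $C$-Lipschitz function of $\kappa$, again by Gr\"onwall's inequality in the maximum norm. A union bound over a fine grid of couplings, followed by Lemma \ref{lem:boot}, proves (a).

For (b), at an equilibrium we have $u\coloneqq\kappa R\ge1$, and the Jacobian is the symmetric matrix
\begin{equation}\label{jac}
-u\operatorname{diag}(\cos\theta_i)+\tfrac\kappa N(\sin\theta_i\sin\theta_j)_{i,j}.
\end{equation}
If some $\cos\theta_i\le0$, it has a positive diagonal entry and so a positive eigenvalue. Otherwise $\kappa g_\Omega(u)=u$. In that case \eqref{jac} is negative definite if $\kappa g_\Omega'(u)=\frac\kappa N\sum_i\frac{\sin^2\theta_i}{u\cos\theta_i}$ is less than $1$, and has a positive eigenvalue if this number exceeds $1$. Since $g_\Omega$ is concave and $\kappa>\kc$, it follows that $\Theta^\infty$ is linearly stable and every other equilibrium is linearly unstable. There are finitely many equilibria modulo $2\pi$ \cite{Ryo}, and by the center-stable manifold theorem \cite{Kel} each unstable one attracts a null set.
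\end{proof}

\section{A Lyapunov functional argument}\label{sec:lyap}

In this section we prove Proposition \ref{prop:trap}. The difficulty is that $u$ may approach $1$ from below. Oscillators with small $w$ are then barely held in place, and they could start to rotate. We follow a fictitious oscillator $d$ with $w=0$. We show that its distance from $0$ exceeds the total push that the rest of the population can still exert on it.

\subsection{The comparison system}
Let $d\nu=\kappa(1+w)\,d\mu$, which is a probability measure. For $\tau\ge3$, let $\xi_w$ solve
\begin{equation}\label{comp}
\xi_w'=\frac12(w^2-\xi_w^2)-\omega^2\hat f,\qquad \xi_w(3)=0.905-h\omega^2,
\end{equation}
where
\[
\hat f=\frac12\big((1-\sigma^+)^{-2}-1\big),\qquad \sigma=\int\eta_w\,d\nu,\qquad \eta_w=\frac{w-\xi_w}{1+w}.
\]
Note that $1-u=\int\frac{w-x_w}{1+w}\,d\nu$ and that $\hat f$ is nonincreasing in $\xi$. So \eqref{ric} and Gr\"onwall's inequality for $\sup_w(\xi_w-x_w)^+$ give $x_w\ge\xi_w$ as long as $\xi\ge0$. It suffices to show that $\xi_w$ stays positive and tends to $w$ for $w>0$.

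By scalar comparison, $\xi_w$ is increasing in $w$. The function $D_w=(\xi_w-w)/\omega^2$ satisfies
\begin{equation}\label{D}
D_w'=-\tfrac12(w+\xi_w)D_w-\hat f .
\end{equation}

\begin{lemma}\label{lem:cross}
If $\xi>0$ on $[3,\tau_1]$ and $\sigma(\tau_1)\le0$, then $\xi_w$ stays positive and tends to $w$.
\end{lemma}
\begin{proof}
By \eqref{D}, $D_w(\tau_1)$ has the sign of
\[
\frac{0.905-w}{1-w^2}-h-\int_3^{\tau_1}\hat f(s)\exp\Big(\frac12\int_3^s(w+\xi_w)\Big)ds,
\]
which is decreasing in $w$. So there is $w_*$ such that $\xi_w(\tau_1)-w$ is nonnegative for $w<w_*$ and nonpositive for $w>w_*$. Continue the solution past $\tau_1$ with $\hat f=0$. Then $\xi_w-w$ is multiplied by the factor $\exp(-\frac12\int_{\tau_1}^\tau(w+\xi_w))$, which is decreasing in $w$. Hence the $\mu$-average of $\xi_w-w$ is at least its value at $\tau_1$ times the factor at $w_*$. Thus $\sigma$ remains nonpositive, and the continuation solves \eqref{comp}. It is positive and tends to $w$.
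\end{proof}

If $\bar w\le0.555$ and $h\le0.505$, then $\sigma(3)\le\kappa(\bar w-0.905+h(1-\bar w^2))<0$, and the lemma applies at once. From now on assume $h<\mathcal H(\bar w)$.

\subsection{The functional}
Define $d$ by
\[
d'=-\tfrac12d^2-\hat f,\qquad d(3)=0.87-h\in(0,0.37],
\]
and work on an interval where $d>0$. There $\xi_w\ge\xi_0\ge d$. The forcing cancels in the equation for $y=y_w\coloneqq d-D_w$:
\begin{equation}\label{y}
y'=\frac{w+\xi_w}2D_w-\frac{d^2}2=\Big(w-\frac y2\Big)D_w-\frac{yd}2-\frac{w^2}2D_w^2,\qquad \omega^2y(3)=w-0.87w^2-0.035 .
\end{equation}
Let $Q_w(y)=0$ for $y\le0$, and for $y>0$ let
\[
\frac{dQ_w}{dy}=q_w(y)\coloneqq\frac{e^{y/2}}{w-y/2}.
\]
When $w>0.9$, we \emph{cap} $q_w$: once it reaches the value $2.45/w$, we keep it constant. This happens only beyond $y=0.75w>d$. Each $Q_w$ is convex. Appendix \ref{app:Q} shows that
\begin{equation}\label{Qbound}
\omega^2Q_w(y_w(3))\le1.105-0.87w\quad\text{for all }w,\qquad y_w(3)<w\quad\text{for }w\le0.9 .
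\end{equation}
By \eqref{y}, $y'<0$ when $y=w$ and when $y\ge d$. In particular $Q_w(y_w)$ remains well defined. Put
\[
\Phi_w=(1-w)Q_w(y_w),\qquad P=2(e^{d/2}-1),\qquad \lambda=\frac{d^2e^{d/2}}{2P},\qquad \Lambda=P-\int\Phi_w\,d\nu .
\]
At $w=1$, the function $\Phi_w$ and the inequalities for it are understood as limits as $w\uparrow1$. Finally, let $\chi_w=(1-w)/w$ and $\gamma_w=(\frac29+\frac49\chi_w)^{-1}$.

\begin{lemma}\label{lem:Phi}
For almost every $\tau$, we have $-\Phi_w'-\lambda\Phi_w\ge e^{d/2}\big(\eta_w+\gamma_w(\eta_w^+)^2\big)$.
\end{lemma}
\begin{proof}
We drop the index $w$, and note that $\eta=-(1-w)D$. On the set where $y\le0$, the left side vanishes almost everywhere and $\eta<0$. Suppose next that $y>0$ lies below the cap. By \eqref{y},
\[
\frac{-\Phi'-\lambda\Phi}{1-w}=-e^{y/2}D+\frac{w^2}2D^2q+B,\qquad B\coloneqq\frac d2\,yq-\lambda Q .
\]
Let $\psi(s)=s/(1-e^{-s})$. This function is increasing, $1\le\psi(s)\le1+s$, and $\lambda=\frac d2\psi(\frac d2)$. The logarithmic derivative of $q$ is at least $\frac{1+w}{2w}$, so $yq/Q\ge\psi(\frac{(1+w)y}{2w})$. Hence $B\ge0$ whenever $y\ge wD$.

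\emph{Case 1: $y\ge d$, below the cap.} Here $D\le0$ and $B\ge0$, and the right side is at least $e^{d/2}(|D|+\frac{1+w}2D^2)$. This suffices, because $\frac{2(1-w)}{1+w}=\frac{2\chi}{2+\chi}\le\frac29+\frac49\chi$.

\emph{Case 2: $0<y<d$.} Here $\eta<0$ and $-e^{y/2}D\ge-e^{d/2}D+\frac12e^{y/2}D^2$. So we need $B\ge-\frac12e^{y/2}D^2$, and we may assume $y<wD$. Then $d<2D$ and $Q\le yq\le De^{y/2}/(1-d/2)$. Therefore $B\ge-\frac{d^2}4Q\ge-\frac12e^{y/2}D^2$.

\emph{Case 3: $y$ lies beyond the cap.} We have $Q(y)\le Q(d)+q(y)|D|$. The inequality $B\ge0$ at $y=d$ gives $\lambda Q(d)\le\frac{d^2}2q(y)$. With the first form of \eqref{y} we get
\[
-\Phi'-\lambda\Phi\ge\frac{2.45}w\Big(w-\frac{w-\xi}2-\lambda\Big)\eta .
\]
Since $y$ decreases whenever $y\ge d$, we have $y\le y(3)$. So $w-\xi\le\omega^2y(3)\le0.1603$ and $\eta\le0.0844$. Also $\lambda\le0.203$, $e^{d/2}\le1.204$ and $\gamma\le\frac92$. The right side is thus at least $1.67\eta$, whereas $e^{d/2}(1+\gamma\eta)\le1.67$.
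\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
By \eqref{Qbound}, $\int\Phi_w(3)\,d\nu\le(1.105-0.87\bar w)/(1+\bar w)$. So the hypothesis $h<\mathcal H(\bar w)$ gives $\Lambda(3)>0$. Consider an interval starting at $3$ on which $\Lambda>0$ and $\sigma>0$; there $d>0$. Since $P'=-\lambda P-e^{d/2}\hat f$, Lemma \ref{lem:Phi} gives
\begin{equation}\label{Lam}
\Lambda'+\lambda\Lambda\ge e^{d/2}\Big(\sigma-\hat f+\int_{\mathcal D}\gamma_w\eta_w^2\,d\nu\Big),\qquad \mathcal D\coloneqq\{w:\eta_w>0\}.
\end{equation}
On $\mathcal D$ we have $y>d$, so convexity gives $Q_w(y)/y\ge Q_w(d)/d\ge P/(wd)$. Hence $\Phi_w\ge P(\chi_w+\eta_w/d)$ on $\mathcal D$. Since $\Lambda>0$, this implies
\[
\int_{\mathcal D}\chi_w\,d\nu\le1-\frac\sigma d\le1-2\sigma,\qquad\text{and so}\qquad \int_{\mathcal D}\gamma_w^{-1}d\nu\le\frac23-\frac89\sigma .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{\mathcal D}\gamma_w\eta_w^2\,d\nu\ge\frac{9\sigma^2}{6-8\sigma}\ge\frac{\sigma^2(3-2\sigma)}{2(1-\sigma)^2}=\hat f-\sigma .
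\]
So the right side of \eqref{Lam} is nonnegative, and $\Lambda$ and $d$ stay positive as long as $\sigma$ does. If $\sigma\le0$ at some time, Lemma \ref{lem:cross} applies at the first such time. Otherwise $d>0$ forever. Then $\xi>0$ and $\int_3^\infty\hat f\le d(3)$, and \eqref{D} shows that $\xi_w\to w$ for $w>0$.
\end{proof}

\section{A bootstrapping argument for the initial layer}\label{sec:layer}

In this section we prove Proposition \ref{prop:layer}. An upper bound for $f$ gives a lower bound for each $x_w$, and this in turn bounds $f$. Throughout, $0<\tau\le3$.

\subsection{An a priori estimate}
The solution with $u\equiv1$ is described by
\[
F=\frac{\sinh^2(w\tau/2)}{w^2},\qquad p_*=\frac{F'}F,\qquad n_*=\frac F{1+F},\qquad x_*=p_*n_*,
\]
where $F=\tau^2/4$ for $w=0$. One checks that $p_*'=\frac12(w^2-p_*^2)$, $p_*\ge2/\tau$, $p_*^2n_*=1-\omega^2n_*$ and $n_*\le\tanh^2(\tau/2)$. Given a positive continuous function $E$, put
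\[
\delta_w(\tau)=\frac1{F(\tau)}\int_0^\tau FE\,ds,\qquad \delta(\tau)=\frac1{\tau^2}\int_0^\tau s^2E\,ds,\qquad \ell(\tau)=\int_0^\tau\delta\,ds .
\]
Since $F/\tau^2$ is nondecreasing, $\delta_w\le\delta$.

\begin{lemma}[A priori estimate]\label{lem:apriori}
Let $b\le\frac18$, and suppose that $sE(s)\le\sqrt{8b}$ and $f(s)\le E(s)-b$ for $s\le\tau$. Then, at time $\tau$ and for any $\beta\ge e^\ell-1$,
\begin{align}
x_w&\ge x_*-\omega^2\max_{0\le a\le\tanh(\tau/2)}\big[\delta a^2+\ell a(1-a^2)\big],\label{ap1}\\
x_w&\ge\frac{F'-\omega^2F\delta_w}{1+F+\omega^2\beta}.\label{ap2}
\end{align}
\end{lemma}
\begin{proof}
For $\omega=0$ we have $x_w=x_*$, so let $\omega>0$. The function $1/z$ solves the equation of $z$ with $-\omega$ in place of $\omega$. Hence $p=\operatorname{Re}(1/z)$ also satisfies \eqref{ric}, and $p=2/\tau+O(\tau)$ near $0$. Thus $r=(p_*-p)/\omega^2$ vanishes at $0$ and
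\[
r'\le-p_*r+\tfrac12r^2+E-b .
\]
We have $\delta_w'=-p_*\delta_w+E$ and $\delta_w\le\delta\le\sqrt{2b}$, so $\delta_w$ is a supersolution. Gr\"onwall's inequality for $F(r-\delta_w)$ gives $p\ge p_*-\omega^2\delta_w>0$. Next, $x_w=p|z|^2$, and $p$ is the logarithmic derivative of $|z|^2/(1-|z|^2)$. So $z$ does not return to $0$, and $|z|^2/(1-|z|^2)\ge Fe^{-\omega^2\ell}$. Consequently $x_w\ge p_1n_1$, where
\[
p_s=p_*-s\omega^2\delta_w,\qquad n_s=\frac F{F+e^{s\omega^2\ell}},\qquad 0\le s\le1 .
\]
Since $e^{\omega^2\ell}\le1+\omega^2\beta$, this gives \eqref{ap2}. For \eqref{ap1}, integrate $-\partial_s(p_sn_s)=\omega^2[\delta_wn_s+\ell p_sn_s(1-n_s)]$ and use $p_s\sqrt{n_s}\le1$.
\end{proof}

\subsection{Closing the bootstrap}
Table \ref{table} in Appendix \ref{app:table} lists numbers $E_0,\dots,E_6,b,\beta,h$ for five values of $\bar w$. For $\bar w\in[0.56,1]$ we interpolate these numbers linearly between adjacent columns. For $\bar w<0.56$ we use the first column. Let $E$ be the piecewise linear function with $E(j/2)=E_j$, and let $k(\tau)=\tau E(\tau)$. In every column, and therefore for every $\bar w$,
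\begin{equation}\label{cond}
E\text{ is nonincreasing},\qquad k\le\sqrt{8b},\qquad k'\ge-0.3,\qquad E(2)\le0.201,\qquad \delta(2)\le\tfrac23\ell(2).
\end{equation}

\begin{lemma}\label{lem:close}
We have $f<E-b$ on $[0,3]$.
\end{lemma}
\begin{proof}
\emph{Step 1: simplifying \eqref{ap1}.} We have $\delta(\tau)=\int_0^1s\,k(\tau s)\,ds$ and $\tau\delta'+2\delta=k$. Since $E$ is nonincreasing, $\delta\ge k/3$. Hence
\[
-0.1\le\delta'\le\min\{\delta/\tau,E/3\},
\]
and in particular $\delta\le\frac23\ell$ on all of $[2,3]$. For $a\in[0,1]$ we have $a(1-a^2)\le0.385$ and $\frac23a^2+a(1-a^2)\le0.385+\frac13$. Also $\tanh^2(\tau/2)\le0.3\tau$. So the maximum in \eqref{ap1} is at most
\[
H(\tau)\coloneqq\begin{cases}0.385\,\ell+0.3\,\tau\delta,&\tau\le2,\\ 0.385\,\ell+0.5\,\delta,&\tau>2.\end{cases}
\]

\emph{Step 2: reduction to the nodes $\tau=j/2$.} For $\tau<2$ we have $H''=0.3k'+0.085\delta'\ge-0.1$. For $\tau>2$ we have $H''=\frac{k'}{2\tau}-(\frac{3}{2\tau}-0.385)\delta'\ge-0.1$. The jump of $H$ at $2$ is downward. So $H$ exceeds the linear interpolation of the values $H_j=H(j/2)$ by at most $0.1/32<0.0032$.

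From $n_*'=x_*(1-n_*)$ and $x_*^2=n_*-\omega^2n_*^2$ we find
\[
x_*''=\tfrac12x_*(1-n_*)(4\omega^2n_*-2\omega^2-1)\le\tfrac12(1-n_*)(4n_*-3)^+\le\tfrac1{32}.
\]
So $x_*$ falls below its own interpolation by less than $0.001$. At the nodes, Lemma \ref{lem:free} gives $x_*(j/2)\ge A_j+B_jw^2$. Since $\overline{\omega^2}\le1-\bar w^2$, we conclude that wherever \eqref{ap1} holds, $u$ is at least the linear interpolation in $\tau$ of
\[
u_j\coloneqq\frac{0.999+A_j+B_j}{1+\bar w}-(1-\bar w)(B_j+H_j+0.0032).
\]

\emph{Step 3: the nodes.} We claim that
\begin{equation}\label{margin}
\rho\coloneqq\min_{0\le j\le6}\Big[u_j-\big(1+2(E_j-b)\big)^{-1/2}\Big]>0 .
\end{equation}
In the five columns, $\rho$ is at least $0.0019$, $0.0026$, $0.0043$, $0.0081$ and $0.0080$. Between two columns at distance $\Delta$, the number $H_j$ is affine in $\bar w$, with increment $\Delta H_j$, and $\partial_{\bar w}^2u_j\le1.01+2|\Delta H_j|/\Delta$. So $u_j$ lies below its chord by at most $1.01\Delta^2/8+\Delta|\Delta H_j|/4$. On the four intervals this is at most $0.0012$, $0.0022$, $0.0041$ and $0.0069$. The term subtracted in \eqref{margin} is convex in $\bar w$, so the claim follows for $\bar w\ge0.56$. For $\bar w<0.56$ the $H_j$ are fixed and $u_j$ is decreasing in $\bar w$, so the claim holds there too.

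\emph{Step 4: conclusion.} At $\tau=0$ we have $u\ge u_0$, so $f<E-b$ by \eqref{margin}. Suppose that $f\le E-b$ on $[0,\tau]$. Then Lemma \ref{lem:apriori} applies. By Step 2, \eqref{margin} and convexity, $u(\tau)>(1+2(E(\tau)-b))^{-1/2}$, which says that $f(\tau)<E(\tau)-b$. The lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
The inequality $\beta\ge e^{\ell(3)}-1$ holds in each column, and between columns by convexity. So \eqref{ap2} holds at $\tau=3$. By Lemma \ref{lem:final}, it implies $x_w(3)\ge0.905-h\omega^2$, provided that $h\ge0.4+\delta(3)/3$ and that the quadratic $c_0+c_1v+c_2v^2$ of that lemma is nonnegative on $[0,1]$. The first condition is clear from the table. In each column the quadratic is at least $0.008$. Between columns it is affine in $\bar w$ except for the term $h\beta(1-v)$, which falls below its chord by at most $\Delta h\,\Delta\beta/4<0.004$. So the second condition holds as well.

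We have $h<\mathcal H(\bar w)$ in each column, and hence on $[0.56,1]$ by concavity. For $\bar w\le0.56$ we have $h=0.503<0.505<\mathcal H(0.555)$. So one of the two alternatives in Proposition \ref{prop:trap} always holds.
\end{proof}

\section{On the periodic orbits of the Winfree model}\label{sec:cycle}

In this section we prove Theorem \ref{thm:cycle}. When the oscillators of each frequency share a phase, \eqref{W} becomes
\begin{equation}\label{two}
\dot\phi_1=1-u\sin\phi_1,\qquad \dot\phi_2=\omega-u\sin\phi_2,\qquad u=0.75(1+\cos\phi_1)+0.03(1+\cos\phi_2).
\end{equation}

\begin{lemma}\label{lem:eq}
For $\omega\in[0,1]$, system \eqref{two} has exactly two equilibria modulo $2\pi$: a hyperbolic sink $A$ and a hyperbolic saddle $S$. Both lie in $[0,\frac\pi2)^2$, and the divergence at $S$ is negative.
\end{lemma}
\begin{proof}
At an equilibrium $u\ge1$. Hence $c\coloneqq\cos\phi_1>0$, $u=(1-c^2)^{-1/2}$ and $|\cos\phi_2|\ge c$. If $\cos\phi_2<0$, then $u\le0.78+0.72c$, which contradicts $u\ge\max\{1,\frac4{3\sqrt3}(1+c)\}$. So the equilibria correspond to the roots of the concave function $\kappa g_\Omega(u)-u$. This function is negative for $c\le\frac13$, because $0.81+0.75c<u$ there. It is positive at $c=\frac12$ and negative for large $u$. So it has exactly two roots, both simple. By the discussion of \eqref{jac}, the larger root gives a sink, and the smaller gives an equilibrium with a positive eigenvalue. At the latter, $c>\frac13$, so the divergence is at most $-2uc+0.78(1-c^2)<0$.
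\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
\emph{Step 1: a homoclinic loop.} We work in $\mathbb R^2$. Let $\Gamma_\omega$ be the branch of the unstable manifold of $S$ that leaves in the direction of increasing $\phi_1$. For $\omega>0$ the other branch tends to $A$, because the system is cooperative in $[0,\frac\pi2]^2$ and so the rectangle with corners $A$ and $S$ is forward invariant. The lines $\phi_k\in\pi\mathbb Z$ cannot be crossed downwards. Hence an orbit that leaves $\mathcal R=[0,3\pi]\times[0,\pi]$ never returns to it.

The set of $\omega\in[0,1]$ with $\Gamma_\omega\subset\mathcal R$ is closed. It contains $0$, since $\Gamma_0$ lies in $\{\phi_2=0\}$ and tends to $A+(2\pi,0)$. It does not contain $1$, since $\Gamma_1$ lies in the diagonal and tends to $A+(2\pi,2\pi)$. Let $\omega_*<1$ be its maximum. The bounded orbit $\Gamma_{\omega_*}$ converges. Its limit is not a sink, since that would persist for slightly larger $\omega$. In particular $\omega_*>0$. The limit is not $S$, since the flow is a gradient flow. So it is $S+(2\pi,0)$, and $\Gamma_{\omega_*}$ is a homoclinic loop on the torus.

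\emph{Step 2: an attracting cycle.} Let $\omega$ be slightly larger than $\omega_*$. Take a short transversal to the incoming part of the loop. Give it a coordinate $s$ that vanishes on the local stable manifold of $S$ and is positive on the side from which orbits leave along $\Gamma_\omega$. The branch $\Gamma_\omega$ first meets the transversal at a small value of $s$. This value is positive, for otherwise $\Gamma_\omega$ would tend to $S+(2\pi,0)$ or $A+(2\pi,0)$ and so remain in $\mathcal R$.

Fix a neighborhood of $S$ on which the divergence and both numbers $-u\cos\phi_k$ are bounded above by a negative constant. For small $s_0$ and $\omega$ near $\omega_*$, the return map $\Pi$ is defined and increasing on $(0,s_0]$. A returning orbit spends a bounded time outside the neighborhood, and its time inside tends to infinity as $s_0\to0$. By Liouville's formula, $\Pi'\le\frac12$ if $s_0$ is small. Now take $\omega$ so close to $\omega_*$ that $0<\Pi(0+)<s_0/2$. Then $\Pi$ has an attracting fixed point $s_*$. On the corresponding cycle, $\phi_1$ gains $2\pi$ in each period. If $s_0$ is small, then also $\oint u\cos\phi_k\,dt>0$ for $k=1,2$.

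\emph{Step 3: $N$ oscillators.} In \eqref{W}, let $\phi_k$ be the phase of one oscillator of the $k$th group. Let $r_k$ be the largest distance from it within that group, and let $r=\max\{r_1,r_2\}$. Then $(\phi_1,\phi_2)$ solves \eqref{two} up to an error at most $r$, and $\dot r_k\le(-u\cos\phi_k+2r)r_k$ almost everywhere. So if $r$ and $|s-s_*|$ are small, one return to the transversal replaces them by at most $ar$ and $\frac12|s-s_*|+Cr$, where $a<1$. None of the constants depends on $N$. The cycle therefore attracts a cube whose side is independent of $N$, and all solutions starting in this cube are unbounded.
\end{proof}

\appendix

\section{Proof of inequality \eqref{Qbound}}\label{app:Q}

Put $s=1-0.87w-0.035/w$ and $r=y_w(3)/w=s/\omega^2$. We may assume $s>0$. For $w\le0.9$ we have $\omega^2Q_w(y_w(3))=sJ(r,w)$, where
\[
J(r,w)=\frac1r\int_0^r\frac{e^{wt/2}}{1-t/2}\,dt=\sum_{k\ge0}\frac{(r/2)^k}{k+1}\sum_{j\le k}\frac{w^j}{j!}.
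\]
This function is increasing in both variables and convex in $w$.

\emph{The range $w\le0.7$.} Here $r\le0.69$, because $0.31w-0.87w^2+0.69w^3\le0.034$. Since $J(0.69,0)\le1.2265$ and $J(0.69,0.7)\le1.3992$, we have $J\le1.2265+0.247w$. The inequality $s(1.2265+0.247w)\le1.105-0.87w$ is equivalent to
\[
0.112855+0.049945w\le0.21489w^2+0.0429275/w,
\]
and this follows from $w^2\ge w-\frac14$ and $1/w\ge4-4w$.

\emph{The range $0.7\le w\le0.9$.} The function $(s,v)\mapsto sJ(s/v,0.9)$ is the perspective of a convex function. So it is jointly convex, and it is increasing in $s$ and decreasing in $v$. Bound $s$ above by $0.9125-0.8153w$, and bound $v=\omega^2$ below by its chord. The resulting majorant is convex in $w$, so it suffices to check the endpoints. There the ratios $s/v$ are at most $0.671$ and $0.941$, which also shows that $r<1$ on this range. The values are at most $0.342\cdot1.44<0.496$ and $0.179\cdot1.73<0.322$, as required.

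\emph{The range $w>0.9$.} Here $r\ge0.75$, and $\int_0^{0.75}\big(2.45-\frac{e^{t/2}}{1-t/2}\big)dt\ge0.67$. Hence
\[
\omega^2Q_w(y_w(3))\le2.45s-0.67\omega^2\le2.45(0.93-0.835w)-0.67(1-w^2).
\]
The right side is convex. It is less than $0.322$ at $w=0.9$ and less than $0.235$ at $w=1$.

\section{Two power series inequalities}

Write $v=w^2$ and $M=1+F=\sum_kM_kv^k$. Then $M_0=1+\tau^2/4$ and $M_k=\frac{\tau^{2k+2}}{2(2k+2)!}$ for $k\ge1$, and $x_*=M'/M$.

\begin{lemma}\label{lem:free}
For $w\in[0,1]$ we have $x_*(j/2)\ge A_j+B_jw^2$, where
\[
\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\\hline
A_j&0&0.2352&0.4&0.48&0.5&0.4878&0.4615\\
B_j&0&0.0095&0.06&0.1476&0.25&0.3532&0.4436
\end{array}
\]
\end{lemma}
\begin{proof}
Let $A=2\tau/(4+\tau^2)$. Then $M'-(A+Bv)M=\sum_{k\ge1}M_{k-1}(b_k-B)v^k$, where
\[
b_1=\frac{\tau^3(8+\tau^2)}{6(4+\tau^2)^2},\qquad b_k=\frac\tau{2k+1}\Big(1-\frac{A\tau}{2k+2}\Big)\quad(k\ge2).
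\]
The sequence $(b_k)_{k\ge2}$ is decreasing. Take $B=\min\{b_1,\tanh(\tau/2)-A\}$. Then the coefficients change sign at most once, from nonnegative to negative, and the sum is nonnegative at $v=1$. So it is nonnegative on $[0,1]$. The listed numbers are $A$ and $B$ rounded down.
\end{proof}

\begin{lemma}\label{lem:final}
Let $\tau=3$, let $E$ be nonincreasing, and let $h\ge0.4+\delta/3$. Suppose that $c_0+c_1v+c_2v^2\ge0$ on $[0,1]$, where
\begin{gather*}
c_0=(3.25+\beta)h-1.4418-2.25\delta-0.9052\beta,\\
c_1=(1.6875-\beta)h-0.7192-1.0125\delta,\qquad c_2=0.50625h-0.165-0.217\delta .
\end{gather*}
Then the right side of \eqref{ap2} is at least $T-h\omega^2$, where $T=\tanh\frac32=0.90514\ldots$.
\end{lemma}
\begin{proof}
The claim is equivalent to
\[
hM\ge V+F\delta_w+\beta\big(T-h(1-v)\big),\qquad V\coloneqq\frac{TM-M'}{1-v}=\sum_kV_kv^k .
\]
Here $(M_0,M_1,M_2)=(3.25,1.6875,0.50625)$, and $V_k=\sum_{j\le k}(TM_j-M_j')=\sum_{j>k}(M_j'-TM_j)$. The first expression gives $V_0\le1.4418$, $V_1\le0.7192$ and $V_2\le0.165$. The second, together with $M_{k+1}'=\frac3{2k+3}M_k$, gives $V_k\le0.4M_k$ for $k\ge3$. Since $E$ is nonincreasing, Chebyshev's integral inequality for the measure $s^2ds$ gives
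\[
F\delta_w=\int_0^3FE\,ds\le\delta\Big(2.25+\sum_{k\ge1}\frac3{2k+3}M_kv^k\Big).
\]
The terms of degree at most two are covered by the quadratic, and the others by $h\ge0.4+\delta/3$.
\end{proof}

\section{The table of constants}\label{app:table}

The upper block of Table \ref{table} consists of exact chosen values. The lower block is computed from it, with the $H_j$ rounded to four decimals and $H_0=0$. At $\tau=j/2$ one has $\delta=S_2/\tau^2$ and $\ell=S_1-S_2/\tau$, where
\begin{align*}
S_1&=\int_0^\tau sE\,ds=\frac{E_0}{24}+\sum_{0<i<j}\frac i4E_i+\frac{3j-1}{24}E_j,\\
S_2&=\int_0^\tau s^2E\,ds=\frac{E_0}{96}+\sum_{0<i<j}\frac{6i^2+1}{48}E_i+\frac{6j^2-4j+1}{96}E_j .
\end{align*}
On $[\frac{j-1}2,\frac j2]$ the function $k$ is a concave quadratic, and the minimum of $k'$ is $(j+1)E_j-jE_{j-1}$.

\begin{table}[ht]
\[
\begin{array}{l|ccccc}
\bar w&0.56&0.62&0.70&0.82&1\\\hline
E_0&0.737&0.838&0.991&1.234&1.604\\
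E_1&0.324&0.391&0.492&0.645&0.862\\
E_2&0.144&0.196&0.271&0.376&0.495\\
E_3&0.066&0.111&0.172&0.248&0.306\\
E_4&0.036&0.078&0.132&0.187&0.201\\
E_5&0.023&0.062&0.107&0.145&0.136\\
E_6&0.023&0.062&0.104&0.129&0.096\\
b&0.004&0.0062&0.013&0.020&0.034\\
\beta&0.200&0.292&0.430&0.627&0.833\\
h&0.503&0.541&0.592&0.655&0.700\\\hline
H_1&0.0192&0.0224&0.0273&0.0349&0.0460\\
H_2&0.0477&0.0583&0.0739&0.0973&0.1288\\
H_3&0.0702&0.0907&0.1205&0.1626&0.2128\\
H_4&0.0861&0.1193&0.1658&0.2272&0.2887\\
H_5&0.0859&0.1251&0.1783&0.2444&0.3009\\
H_6&0.0921&0.1414&0.2060&0.2805&0.3320\\
\max k\le&0.177&0.221&0.312&0.391&0.515\\
\delta(2)/\ell(2)\le&0.45&0.54&0.60&0.63&0.59\\
\delta(3)\le&0.0441&0.0859&0.1370&0.1868&0.1976\\
\ell(3)\le&0.1820&0.2559&0.3573&0.4862&0.6058\\
\rho\ge&0.0019&0.0026&0.0043&0.0081&0.0080\\
c_0\ge&0.0132&0.0168&0.0392&0.1097&0.2176\\
c_1\ge&-0.0157&-0.0513&-0.1135&-0.2138&-0.3212\\
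c_2\ge&0.0800&0.0902&0.1049&0.1260&0.1464\\
\mathcal H(\bar w)\ge&0.508&0.548&0.597&0.665&0.755
\end{array}
\]
\caption{The constants used in Section \ref{sec:layer}.}\label{table}
\end{table}

\end{document}
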